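# Renormalized volume and the topology of Einstein four-manifolds below the Chang–Qing–Yang thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a compact, connected, oriented 4-manifold with boundary $M$. Let $g$ be a smoothly conformally compact metric on its interior with $\mathrm{Ric}_g=-3g$. Write $V$ for the renormalized volume and $V_0=4\pi^2/3$ for its value on hyperbolic space. With $\|W\|^2=\frac14W_{ijkl}W_{ijkl}$, Anderson's formula [A] reads

$$8\pi^2\chi(X)=\int_X\|W\|^2+6V. \tag{1}$$

**Known results.** Suppose the conformal infinity has positive Yamabe constant. Chang, Qing and Yang [CQY] proved:

* if $V>\frac13V_0\chi(X)$, then $X$ is homeomorphic to $B^4$ up to a finite cover;
* if $V>\frac12V_0\chi(X)$, then $X$ is diffeomorphic to $B^4$.

They applied theorems of Gursky [G] and Chang–Gursky–Yang [CGY1, CGY2] to the double of $X$. Zhang [Z] extended the method to manifolds with umbilic boundary, with the same constants. When the nonlocal term in the expansion of $g$ vanishes, he obtained a homology ball with $\frac13-\varepsilon$ in place of $\frac13$. Gursky, McKeown and Tyrrell [GMT] proved gap theorems for self-dual and for even metrics.

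Lai's recent theorems on closed manifolds [L] also apply to the double. They show that it is diffeomorphic to $S^4$ above $\frac12-\varepsilon$, and to $S^2\times S^2$ above $\frac13-\varepsilon$ if it has $b_2>0$. Here $\varepsilon$ comes from a compactness argument and is not explicit. To my knowledge, $\frac13$ and $\frac12$ have remained the best explicit constants.

**New results.** We lower both constants and remove the finite cover, with no additional hypothesis.

**Theorem 1.** *Suppose the conformal infinity of $(X,g)$ has positive Yamabe constant.*

*(a) If $V>\frac27V_0\chi(X)$, then $X$ is homeomorphic to $B^4$ and $M$ is diffeomorphic to $S^3$.*

*(b) If $V>\frac49V_0\chi(X)$, then $X$ is diffeomorphic to $B^4$.*

I do not claim that these constants are optimal. Section 6 shows that neither can be lowered below $\frac29$.

Part (a) cannot follow from the conformal geometry of the double alone. Indeed, the product of $S^2$ with a hemisphere has positive scalar curvature and totally geodesic boundary, and its Weyl energy corresponds exactly to the constant $\frac13$. The gain comes from a new inequality that uses the Einstein equation in the interior.

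Let $\mathcal W$ be one of $W$, $W^+$, $W^-$. For $0\le\theta\le1$ put

$$\lambda_\pm=\sqrt{\tfrac23}\,\|\mathcal W^\pm\|,\qquad \lambda=\lambda_++\lambda_-,\qquad q_\theta=\min\{\theta\lambda,\ \max(\lambda_+,\lambda_-)\}.$$

Thus $\lambda_\pm$ bounds the eigenvalues of $\mathcal W^\pm$. Write $\sigma_2=\frac1{24}R^2-\frac12|E|^2$, where $E$ is the trace-free Ricci tensor. Fix a smooth defining function $\tau$ that is geodesic near $M$.

**Theorem 2.** *Let $\rho=\phi\tau$, where $\phi$ is positive and $C^2$ up to the boundary. Suppose $-\Delta_g\rho=(2+q_\theta)\rho$ for some $\theta\in[0,1]$. Then $\bar g=\rho^2g$ satisfies*

$$\int_X\sigma_2(\bar g)\,dv_{\bar g}\le\frac45\int_X\|\mathcal W\|^2\,dv_g .$$

Discarding $|E|^2$ gives this inequality with the constant $1$, which yields the old thresholds. We obtain $\frac45$ from an explicit vector field whose divergence bounds $|E|^2$ from below in terms of the Weyl curvature.

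The Bochner inequality used below is that of Gursky and LeBrun [GL]. The passage from integral Weyl bounds to positive isotropic curvature follows Chen and Zhu [CZ].

## 2. Preliminary identities

In Sections 2 and 3 all operations refer to $g$. Assume the hypotheses of Theorem 2, and set

$$q=q_\theta,\quad n=\lambda_+^2+\lambda_-^2,\quad \xi=-\nabla\log\rho,\quad x=|\xi|^2,\quad S=\rho\,(\nabla^2\rho^{-1})^\circ,$$

where $\circ$ denotes the trace-free part. Since $q$ is locally Lipschitz, $\rho\in W^{3,p}_{\rm loc}$ for all finite $p$. This regularity justifies the computations below.

The conformal transformation laws give $R_{\bar g}=6q\rho^{-2}$ and $E_{\bar g}=2S$. Hence

$$\sigma_2(\bar g)\,dv_{\bar g}=\tfrac32\left(q^2-\tfrac43|S|^2\right)dv_g,\qquad \|\mathcal W\|^2=\tfrac32n. \tag{2}$$

We have $\nabla\xi=S-\xi\otimes\xi+\frac14(2+q+2x)g$, so

$$\operatorname{div}\xi=2+q+x,\qquad \nabla x=2S\xi+(1-x+\tfrac q2)\xi. \tag{3}$$

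The contracted Bianchi identity for $\bar g$ reads $\operatorname{div}S=2S\xi+\frac34\nabla q+\frac32q\xi$. Therefore

$$\operatorname{div}\left(q\xi-\tfrac43S\xi\right)=q^2-\tfrac43|S|^2+q(2-x)-\tfrac43S(\xi,\xi). \tag{4}$$

For a trace-free symmetric tensor $T$ and any 2-tensor $T'$, write $\mathcal W(T,T')=\mathcal W_{ijkl}T_{jk}T'_{il}$. This depends only on the trace-free symmetric part of $T'$.

**Lemma 3.** *Where $\lambda>0$, put $\widehat W=\mathcal W/\lambda$. For a unit vector $e$ and any vectors $a,b$,*

$$|\widehat W(T,T')|\le|T||T'|,\qquad |\widehat W(T,e\otimes a)+T(e,b)|\le|T|\left(\tfrac38|a|^2+\tfrac34|b|^2\right)^{1/2}.$$

*Proof.* The tensor $\widehat W$ is a convex combination of the tensors $\mathcal W^\pm/\lambda_\pm$, so we may assume it is self-dual. Let $J_\alpha$ and $I_\gamma$ be quaternionic triples spanning $\Lambda^+$ and $\Lambda^-$, chosen so that

$$\widehat W=\tfrac12\sum\nu_\alpha J_\alpha\otimes J_\alpha,\qquad \sum\nu_\alpha=0,\qquad \sum\nu_\alpha^2=\tfrac32 .$$

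The tensors $\frac12J_\alpha I_\gamma$ form an orthonormal basis of the trace-free symmetric tensors. In this basis $\widehat W(\cdot,\cdot)$ is diagonal with entries $-\nu_\alpha$. As $|\nu_\alpha|\le1$, the first inequality follows.

For fixed $\alpha$, the three vectors $J_\alpha I_\gamma e$ are orthonormal. Thus the left side of the second inequality is

$$\tfrac12\Big|\sum_{\alpha,\gamma}T_{\alpha\gamma}\langle J_\alpha I_\gamma e,\,b-\nu_\alpha a\rangle\Big|\le\tfrac12|T|\Big(\sum_\alpha|b-\nu_\alpha a|^2\Big)^{1/2}.$$

The last sum equals $3|b|^2+\frac32|a|^2$. ∎

**Lemma 4.** *The vector field $U_i=\mathcal W_{ijkl}S_{jk}\xi_l$ satisfies*

$$\operatorname{div}U=\tfrac34nx+\mathcal W(S,\,S-2\xi\otimes\xi). \tag{5}$$

*Proof.* With $h=\rho^{-1}$ we have $h^2U_i=\mathcal W_{ijkl}h_{jk}h_l$. Since $g$ is Einstein, $\mathcal W$ is divergence-free and $\mathcal W_{ijkl}R_{ijkm}=\|\mathcal W\|^2g_{lm}$. The Ricci identity $\nabla_ih_{jk}-\nabla_jh_{ik}=R_{ijkm}h_m$ then gives

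$$\operatorname{div}(h^2U)=\tfrac12\|\mathcal W\|^2|\nabla h|^2+h^2\,\mathcal W(S,S).$$

Now use $\nabla h=h\xi$. ∎

**Lemma 5.** *In the sense of distributions,*

$$\Delta\lambda\ge\frac{2|\nabla\lambda|^2}{3\lambda}-6\lambda-3n, \tag{6}$$

*where the quotient is taken to be zero on $\{\lambda=0\}$.*

*Proof.* On an Einstein 4-manifold, Derdziński's formula [D] and the refined Kato inequality [GL] state that

$$\Delta\|W^\pm\|^2=2\|\nabla W^\pm\|^2+R\|W^\pm\|^2-36\det W^\pm,\qquad \|\nabla W^\pm\|^2\ge\tfrac53\big|\nabla\|W^\pm\|\big|^2 .$$

We have $R=-12$ and $\det\mathcal W^\pm\le\lambda_\pm^3/4$. So on $\{\lambda_\pm>0\}$,

$$\Delta\lambda_\pm\ge\frac{2|\nabla\lambda_\pm|^2}{3\lambda_\pm}-6\lambda_\pm-3\lambda_\pm^2 .$$

To extend this across the zero set, multiply a nonnegative test function by a nondecreasing cutoff of $\lambda_\pm$ that vanishes near $0$. The term containing the derivative of the cutoff has the favorable sign, so we may drop it and pass to the limit. Finally, add the two inequalities and use $\sum_\pm|\nabla\lambda_\pm|^2/\lambda_\pm\ge|\nabla\lambda|^2/\lambda$. ∎

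## 3. Proof of Theorem 2

If $\theta\le\frac12$, then $q^2\le n/2$ and the theorem follows from (2). Assume $\theta\ge\frac12$, so that $\lambda/2\le q\le\max(\lambda_+,\lambda_-)$. Define

$$K=1+x+2\lambda,\qquad \omega=\frac{\lambda(1+4\lambda)}{K^2},\qquad Y=q\xi-\tfrac43S\xi+\lambda\xi+\tfrac13\nabla\lambda,$$

$$Z=\frac{80}{9K}\,U+\omega Y .$$

We claim that, in the sense of distributions,

$$\operatorname{div}Z+4n-5q^2+\tfrac{20}3|S|^2\ge0. \tag{7}$$

The claim implies the theorem. Near $M$ the field $\xi$ is bounded, while $\lambda$, $|\nabla\lambda|$, $q$ and $|S|$ are $O(\tau^2)$. Hence $|Z|=O(\tau^4)$. Test (7) against a cutoff of $\tau/\epsilon$. Its gradient is bounded and supported in a set of volume $O(\epsilon^{-3})$, so the divergence term is $O(\epsilon)$. In the limit we get $\int(q^2-\frac43|S|^2)\le\frac45\int n$, and (2) finishes the proof.

We now prove (7). Since $\omega$ is nonnegative and locally Lipschitz, we may insert (6) and check the resulting inequality almost everywhere. Almost everywhere on $\{\lambda=0\}$, all terms except $\frac{20}3|S|^2$ vanish. The set $\{\xi=0\}$ has measure zero, because $\operatorname{div}\xi\ge2$. At the remaining points put

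$$e=\frac\xi{|\xi|},\qquad z=e+\frac{\nabla\lambda}{3\lambda|\xi|},\qquad T=\frac{4S}{3\lambda},\qquad t=\frac q\lambda,\qquad r=\frac n{\lambda^2},$$

$$k=\frac1K,\qquad y=\frac xK,\qquad \ell=\frac{2\lambda}K,\qquad \mu=k+2\ell .$$

These satisfy

$$k,y,\ell\ge0,\qquad k+y+\ell=1,\qquad \tfrac12\le t\le1,\qquad r\ge t^2+(1-t)^2. \tag{8}$$

Introduce the vectors

$$\Gamma=3\ell(z-e)+\left(k-y+\tfrac{t\ell}4\right)e,\qquad G=3(\mu+2\ell)(z-e)-2\mu\Gamma,$$

$$\Pi=\Gamma+2e,\qquad v=\mu e+G+\tfrac32\mu\ell(te+z).$$

We have $\omega=\lambda\mu/K$ and $Y=\lambda|\xi|(te+z-Te)$. By (3),

$$\nabla\log K=|\xi|\left(\Gamma+\tfrac34\ell\,Te\right),\qquad \nabla\omega=\frac{\lambda|\xi|}K\left(G-\tfrac32\mu\ell\,Te\right).$$

By (3), (4) and (6),

$$\operatorname{div}Y\ge\lambda K\Big[\tfrac\ell2\left(t^2+t-r-\tfrac34|T|^2\right)+t(2k-y)+y\left(2|z|^2-z\cdot e-T(e,e)\right)\Big].$$

By (5),

$$\lambda^{-2}\operatorname{div}\Big(\frac{80}{9K}U\Big)=\tfrac{20}3ry+\tfrac52\ell\,\widehat W(T,\,T-2y\,e\otimes Te)-\tfrac{20}3y\,\widehat W(T,e\otimes\Pi).$$

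Combining these, the left side of (7) is at least $\lambda^2$ times

$$\begin{aligned}P&+\left(\tfrac{15}4-\tfrac38\mu\ell\right)|T|^2+\tfrac32y\mu\ell|Te|^2+\tfrac52\ell\,\widehat W(T,\,T-2y\,e\otimes Te)\\&-y\left[\tfrac{20}3\widehat W(T,e\otimes\Pi)+T(e,v)\right],\end{aligned} \tag{9}$$

where

$$P=4r-5t^2+\tfrac{20}3ry+\mu\Big[\tfrac\ell2(t^2+t-r)+t(2k-y)+y(2|z|^2-z\cdot e)\Big]+y(te+z)\cdot G .$$

Put $D=1-\frac23\ell-\frac1{10}\mu\ell$, so that $D\ge\frac2{15}$. Since $0\le y\le1$, we have $|T-2y\,e\otimes Te|\le|T|$. By Lemma 3, the expression (9) is at least

$$P+\tfrac{15}4D|T|^2-y|T|\left(\tfrac{50}3|\Pi|^2+\tfrac34|v|^2\right)^{1/2}.$$

Minimizing over $|T|$ bounds this below by

$$F:=P-\frac{y^2}D\left(\tfrac{10}9|\Pi|^2+\tfrac1{20}|v|^2\right). \tag{10}$$

The next lemma therefore proves (7), and with it Theorem 2.

## 4. The algebraic inequality

**Lemma 6.** *Under the constraints (8), $F\ge0$ for every vector $z$.*

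*Proof.* **Step 1: reductions.** The coefficient of $r$ in $F$ is $4+\frac{20}3y-\frac12\mu\ell>0$. So we may take $r=t^2+s^2$, where $s=1-t\in[0,\frac12]$.

As a function of $z$, $F$ has the form $A|z|^2+B\,z\cdot e+C$. We may therefore take $z$ parallel to $e$, and treat all vectors as real numbers, with $e=1$.

Put $w=1-y$, $\ell=\beta w$ and $k=(1-\beta)w$, with $0\le\beta\le1$. Each of $P,\Pi,v,D$ has degree at most two in $\beta$. Write

$$P=(1-\beta)^2P_0+2\beta(1-\beta)P_1+\beta^2P_2,$$

and likewise for $\Pi,v,D$. With $P_*=5s^2+(\frac{20}3y-1)(1-2s+2s^2)$, we find

$$\begin{aligned}
P_0&=P_*+tw(2-8y+4y^2)+yw\left[5z^2+(3t-6+4y)z\right],\\
P_1&=P_*+\tfrac{w^2}4(9t-s^2)+yw\left[(\tfrac{15}2+3y)z^2+(\tfrac92+3y)tz-(t+z)(8-2y+\tfrac{tw}4)\right],\\
P_2&=P_*+w^2(t-s^2)+yw\left[(4+12y)z^2+12ytz-(t+z)(2+8y+tw)\right].
\end{aligned}$$

Writing $v_i=w\hat v_i$, the other coefficients are as follows.

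| $i$ | $\Pi_i$ | $\hat v_i$ | $D_i$ |
|---|---|---|---|
| 0 | $3-2y$ | $3z-4w$ | $1$ |
| 1 | $1+w(\frac32z+\frac t8)$ | $\frac{21+9y}4z-5+2y+\frac{tw}2$ | $1-\frac w3-\frac{w^2}{20}$ |
| 2 | $2y-1+w(3z+\frac t4)$ | $(3+9y)z+2-8y+2tw$ | $1-\frac{2w}3-\frac{w^2}5$ |

The expression (10) is concave in $(P,\Pi,v,D)$ for $D>0$. It therefore suffices to show that its values $F_i$ at $(P_i,\Pi_i,v_i,D_i)$ are nonnegative.

**Step 2: removing denominators.** For $0\le y\le1$,

$$\frac y{D_1}\le y+\frac18,\qquad \frac y{D_2}\le\frac3{10}(1+5y).$$

The first inequality is equivalent to $37-158y+205y^2-24y^3\ge0$. This holds because $37-158y+181y^2$ has negative discriminant.

The second is equivalent to $2(1-6y)^2+5y^2(1-3y)\ge0$. This is clear for $y\le\frac13$, and follows from $6y-1\ge3y$ for $y\ge\frac13$.

It follows that $yw/D_1\le\frac13$ and $yw/D_2\le\frac3{10}(1+4y)$. Using also $4yw\le1$ and $s\ge0$, we get $F_0\ge H_0$, $F_1\ge H_1$ and $F_2\ge yH_2$, where

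$$\begin{aligned}
H_0&=P_0-\tfrac{10}9y^2\Pi_0^2-\tfrac1{80}yw\,\hat v_0^2,\\
H_1&=P_1-\tfrac{10}9y(y+\tfrac18)\Pi_1^2-\tfrac1{60}yw\,\hat v_1^2,\\
H_2&=\frac{P_2-(1-4yw)(s+2s^2)}y-\tfrac13(1+5y)\Pi_2^2-\tfrac3{200}(1+4y)w\,\hat v_2^2 .
\end{aligned}$$

Since $P_2=s+2s^2$ at $y=0$, all three are polynomials, of degree at most four in $y$.

**Step 3: positivity.** Using $y+w=1$, expand

$$H_i=\sum_{j=0}^4Q_{ij}(s,z)\,y^jw^{4-j}.$$

Each $Q_{ij}$ is a convex quadratic polynomial with rational coefficients. The table lists these coefficients, rounded to three decimals. The last column is the minimum of $Q_{ij}$ on $\mathbb R^2$, found by completing squares, with error less than $0.01$.

| $i,j$ | $1$ | $s$ | $s^2$ | $z$ | $sz$ | $z^2$ | minimum |
|---|---|---|---|---|---|---|---|
| 0,0 | 1 | 0 | 3 | 0 | 0 | 0 | 1.00 |
| 0,1 | 0.467 | −3.333 | 25.333 | −2.7 | −3 | 4.888 | −0.08 |
| 0,2 | −2 | −22 | 58 | −1.7 | −6 | 9.775 | −4.30 |
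| 0,3 | 7.333 | −30 | 52 | 1 | −3 | 4.888 | 3.01 |
| 0,4 | 4.556 | −11.333 | 16.333 | 0 | 0 | 0 | 2.59 |
| 1,0 | 1.25 | −0.25 | 2.75 | 0 | 0 | 0 | 1.24 |
| 1,1 | −1.597 | −1.369 | 24.577 | −3.431 | −4.110 | 6.728 | −2.10 |
| 1,2 | −0.345 | −15.414 | 57.480 | −5.235 | −11.156 | 13.875 | −2.23 |
| 1,3 | 6.899 | −25.688 | 52 | −1.5 | −7.5 | 9.563 | 3.42 |
| 1,4 | 4.417 | −11.333 | 16.333 | 0 | 0 | 0 | 2.45 |
| 2,0 | 1.239 | −3.218 | 22.253 | −1.86 | 1.68 | 0.865 | 0.22 |
| 2,1 | 2.374 | −16.202 | 81.888 | 1.8 | −4.88 | 1.245 | 1.20 |
| 2,2 | 13.102 | −36.383 | 111.875 | −6.34 | −16.4 | 10.44 | 8.08 |
| 2,3 | 9.633 | −33.333 | 66.333 | 0.8 | −12 | 5.2 | 5.18 |
| 2,4 | 3.667 | −12.333 | 14.333 | 0 | 0 | 0 | 1.01 |

All the $Q_{2j}$ are positive, so $H_2>0$. For the other two polynomials,

$$\begin{aligned}
H_0&\ge0.9w^4-0.1w^3y-4.4w^2y^2+2.85wy^3+2.25y^4\\
&=y(3y-2w)^2(0.25y+0.65w)+w^2(2.4y^2-2.7yw+0.9w^2),\\[4pt]
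H_1&\ge1.2w^4-2.2w^3y-2.3w^2y^2+3.4wy^3+2.4y^4\\
&=y(2y-w)^2(0.6y+1.45w)+w^2(2.9y^2-3.65yw+1.2w^2).
\end{aligned}$$

The two final quadratic forms have discriminants $7.29-8.64<0$ and $13.3225-13.92<0$. Hence $H_0,H_1\ge0$. ∎

## 5. Proof of Theorem 1

Let $N$ be the oriented double of $X$. The metric $\tau^2g$ has totally geodesic boundary, and doubles to a $C^{2,1}$ metric $g_0$ on $N$. By (1) and the Chern–Gauss–Bonnet formula, every $C^2$ metric conformal to $g_0$ satisfies

$$\int_N\sigma_2=12V. \tag{11}$$

Since the conformal infinity has positive Yamabe constant, $g$ has a compactification with positive scalar curvature and totally geodesic boundary. This is Qing's theorem [CQY, Theorem 2.2]. Thus the operator $L=-\Delta_{g_0}+\frac16R_{g_0}$ is positive on $N$.

**Proposition 7.** *Let $\mathcal W$ be the tensor $W$ or $W^+$ of $N$, and suppose $\int_N\|\mathcal W\|^2<15V$. Then $N$ has a smooth metric with $R>6\max(\lambda_+,\lambda_-)$. If $\mathcal W=W$, this metric can be chosen invariant under the reflection of $N$.*

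*Proof.* Form $q_\theta$ using $g_0$. It is Lipschitz on $N$, and it scales like $\|W\|$ under conformal changes. The lowest eigenvalue of $L-q_\theta$ is continuous in $\theta$ and positive at $\theta=0$.

Suppose this eigenvalue vanishes for some $\theta\in(0,1]$. Let $\phi>0$ be the corresponding eigenfunction, which is $C^{2,\alpha}$. By conformal covariance, $\rho=\phi\tau$ satisfies the hypotheses of Theorem 2 on each half of $N$. Adding the two inequalities and using (11) gives

$$12V\le\tfrac45\int_N\|\mathcal W\|^2,$$

contrary to the hypothesis.

So the lowest eigenvalue is positive at $\theta=1$. Its positive eigenfunction $\phi$ gives a $C^2$ metric $\phi^2g_0$ with $R>6\max(\lambda_+,\lambda_-)$. If $\mathcal W=W$, this metric is reflection invariant, because the lowest eigenvalue is simple. The strict inequality survives $C^2$ approximation by smooth metrics, which can be taken invariant in that case. ∎

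### Part (a)

By (1), the hypothesis is equivalent to $\int_X\|W\|^2<15V$. In particular $V>0$.

The reflection reverses orientation, so $\int_N\|W^+\|^2=\int_X\|W\|^2$. Proposition 7 therefore gives a metric for which $\frac R3-2W^+$ is positive definite on $\Lambda^+$. The Weitzenböck formula for self-dual 2-forms gives $b^+(N)=0$, and the reflection gives $b^-(N)=0$.

By [CGY1], a closed 4-manifold with positive Yamabe constant and $\int\sigma_2>0$ carries a metric of positive Ricci curvature. This applies to a smooth approximation of $g_0$, so $\pi_1(N)$ is finite. Since $X$ is a retract of $N$, the group $\pi_1(X)$ is finite and $X$ is a rational homology ball. In particular $\chi(X)=1$.

The hypotheses are preserved under finite covers, so the universal cover of $X$ also has Euler characteristic $1$. Hence $X$ is simply connected.

Now $H_1(X,M;\mathbb Z)$ embeds in $H_0(M;\mathbb Z)$, and so is free. Therefore the integral groups $H_2(X)\cong H^2(X,M)$ and $H_3(X)\cong H^1(X,M)$ are torsion-free, and hence zero. Thus $X$ is contractible.

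The last step is the argument of Chodosh, Máximo and Mukherjee [CMM]. The boundary $M$ is an integral homology sphere admitting positive scalar curvature. By Perelman's classification, it is $S^3$ or a connected sum of Poincaré spheres with either orientation. No nontrivial sum of this kind bounds a smooth contractible 4-manifold; this rests on Taubes's theorem [T], see [CMM]. So $M\cong S^3$, and Freedman's theorem [F] shows that $X$ is homeomorphic to $B^4$. ∎

### Part (b)

By (1), the hypothesis is equivalent to $\int_N\|W\|^2<15V$. Part (a) applies, so $N$ is simply connected. Proposition 7 gives a reflection-invariant metric for which every eigenvalue of $W^\pm$ is less than $R/6$. In dimension four this is exactly positive isotropic curvature.

To identify $X$ itself, and not only its double, consider the orbifold $\mathcal O=N/\mathbb Z_2$. This is $X$ with mirror boundary, and $\pi_1^{\rm orb}(\mathcal O)=\mathbb Z_2$. We use Huang's classification [H], which extends work of Hamilton and Chen–Tang–Zhu to orbifolds whose singularities need not be isolated:

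> A closed connected 4-orbifold with positive isotropic curvature is diffeomorphic to an orbifold connected sum of finitely many spherical orbifolds $S^4/\Lambda$, with $\Lambda\subset O(5)$ finite.

The sums are formed along quotients of $S^3$, and sums of a component with itself are allowed. By van Kampen's theorem, $\pi_1^{\rm orb}(\mathcal O)$ is the fundamental group of a graph of groups with the $\Lambda$ as vertex groups. Since this group is $\mathbb Z_2$:

* the graph is a tree;
* each vertex group is trivial or $\mathbb Z_2$;
* the nontrivial vertices span a subtree whose edge groups are all $\mathbb Z_2$.

Because $\mathcal O$ has mirror points, one of the nontrivial vertex groups is generated by a hyperplane reflection. Adjacent summands have the same local model at their gluing points, so all the nontrivial vertex groups are of this type.

Thus $X$ is obtained from 4-balls by boundary connected sums along a tree, followed by interior connected sums with copies of $S^4$. By Cerf's theorem [C], the gluing maps are isotopic to isometries. Hence $X$ is diffeomorphic to $B^4$. ∎

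## 6. The constants cannot be lowered below $2/9$

We use the AdS Taub-bolt metrics [PP, CEJM]. For $0<a<1/\sqrt6$ put $u_0=\frac1{3a}-a$, so that $u_0>a$. Let

$$f(u)=\frac{u^4+(1-6a^2)u^2-2mu+a^2-3a^4}{u^2-a^2},$$

with $m$ chosen so that $f(u_0)=0$. The metric

$$g=\frac{du^2}f+4a^2f\,(d\psi+\cos\alpha\,d\varphi)^2+(u^2-a^2)(d\alpha^2+\sin^2\alpha\,d\varphi^2)$$

satisfies $\mathrm{Ric}=-3g$. The identity

$$\left(\frac{(u^2-a^2)f}u\right)'=\frac{(u^2-a^2)\left(1+3(u^2-a^2)\right)}{u^2}$$

shows that $f>0$ for $u>u_0$ and that $f'(u_0)=1/a$. With $\psi$ of period $2\pi$, the metric therefore closes smoothly at $u_0$. It is conformally compact on the disc bundle $X$ of $T^*S^2$, which has $\chi(X)=2$. Its conformal infinity contains a Berger metric on $\mathbb{RP}^3$ with scalar curvature $2-2a^2>0$.

For the geodesic defining function, $u=\tau^{-1}+c\tau+\frac m3\tau^2+O(\tau^3)$ for some constant $c$. The constant term of $16\pi^2a\int_{u_0}^{u(\tau)}(u^2-a^2)\,du$ is then

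$$V=4a\,(m-u_0^3+3a^2u_0)\,V_0 .$$

As $a\to1/\sqrt6$, both $u_0-a$ and $m-(a-4a^3)$ tend to zero. Hence $V\to\frac49V_0=\frac29V_0\chi(X)$. So the optimal constant in Theorem 1(a) lies in $[\frac29,\frac27]$, and the optimal constant in (b) lies in $[\frac29,\frac49]$.
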